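\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,\mathrm d}

\title{Lieb-Thirring inequalities\\ for wave guides of arbitrary geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We estimate eigenvalue moments of the Laplacian on an arbitrary open set with an arbitrary combination of Dirichlet and Neumann conditions. The cross-section operators in the inequality of Exner, Linde and Weidl are replaced by the operator confined in a moving harmonic well. Our estimate implies theirs with the optimal constant. It also covers bent guides and oblique Neumann surfaces, accounts for repulsive parts of the perturbation, and is asymptotically exact at weak coupling, in particular for Neumann windows.
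\end{abstract}

\section{Introduction}

An electron in a semiconductor wire, like other particles confined to a long channel, is commonly modelled by the Laplacian on a strip or a tube. For a straight Dirichlet tube the spectrum is a half-line which starts at the lowest eigenvalue of the cross-section. A bulge, a bend or a piece of Neumann boundary may bind the particle below this threshold. For small perturbations such bound states are understood in detail, see \cite{BGRS,DE,EV,Po,HW} and the monograph \cite{EK}.

Outside the asymptotic regime, the basic general estimate is due to Exner, Linde and Weidl \cite{ELW}. Using the dimensional lifting of \cite{LW}, they bound moments of the binding energies by eigenvalues of the cross-sections. Related bounds for layers and twisted tubes appear in \cite{KV,EB}. The recent solution of the one-dimensional Lieb-Thirring problem for matrix potentials \cite{RS,OA} can be inserted into their proof and improves the constant. This leaves untouched three limitations noted in \cite[Sec.~5]{ELW}. Neumann surfaces have to be parallel to a fixed axis, repulsive parts of the perturbation are ignored, and a Neumann window of small length $\alpha$ gives a bound of order $\alpha^2$ for a binding energy of order $\alpha^4$.

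In this paper we remove all three limitations by replacing cross-sections with Gaussian slices of adjustable thickness. The difficulty is that in a general domain there is no longitudinal derivative which could be split off from the Laplacian. We show that the dependence of a slice on its position supplies a substitute for it.

\section{Preliminaries on Lieb-Thirring inequalities}

We write $x_\pm=(|x|\pm x)/2$, and $\|\cdot\|_p$ for the Schatten norms. Throughout, $\sigma\ge1/2$, $p=\sigma+1/2$ and $1/p+1/p'=1$. Traces of negative parts are defined by the min-max principle and may be infinite.

For every measurable function $V$ on $\R$ with values in the non-negative $N\times N$ matrices,
\begin{equation}\label{LT}
\tr\Big(-\frac{\mathrm d^2}{\mathrm dt^2}-V\Big)_-^\sigma\le L_\sigma\int_\R\tr V(t)^p\dd t .
\end{equation}
Here, with $L^{\rm cl}_\sigma=\Gamma(\sigma+1)/(2\sqrt\pi\,\Gamma(\sigma+3/2))$,
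\[
L_\sigma=2\Big(\frac{\sigma-1/2}{\sigma+1/2}\Big)^{\sigma-1/2}L^{\rm cl}_\sigma\quad(\sigma<3/2),\qquad L_\sigma=L^{\rm cl}_\sigma\quad(\sigma\ge3/2),
\]
so that $L_{1/2}=1/2$. These constants are optimal already for $N=1$. See \cite{HLT,HLW} for $\sigma=1/2$, \cite{LW} for $\sigma\ge3/2$, \cite{RS} for $\sigma=1$ and \cite[Thm.~1.1]{OA} for $1/2<\sigma<3/2$. The preprints \cite{RS,OA} enter this paper only through the value of $L_\sigma$ in the last range.

The result of \cite{ELW} concerns a set $\Omega\subset\R^d$ with uniformly bounded cross-sections, equal to $\omega_0$ for large $|x_1|$. Neumann conditions are imposed on a set $\Gamma\subset\overline\Omega$ whose projection along the $x_1$-axis has measure zero, and Dirichlet conditions on $\partial\Omega\setminus\Gamma$. Let $H$ be this Laplacian minus the lowest Dirichlet eigenvalue $\lambda$ of $\omega_0$, and let $W(x_1)$ be the Laplacian of the cross-section minus $\lambda$. If $W_-$ is measurable and of finite rank almost everywhere, then \cite[Thm.~3.1]{ELW}, with the present value of the constant, reads
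\begin{equation}\label{ELW}
\tr H_-^\sigma\le L_\sigma I_\sigma,\qquad I_\sigma=\int_\R\tr W(x_1)_-^p\dd x_1 .
\end{equation}

\section{Statement of the results}

Let $O\subset\R^d$ be open, let $Q$ be a closed subspace of $H^1(O)$ containing $H^1_0(O)$, and let $\lambda\in\R$. Denote by $H$ the operator associated with the form
\[
h[\phi]=\int_O\big(|\nabla\phi|^2-\lambda|\phi|^2\big)\dd x,\qquad\phi\in Q .
\]
Let $\xi:O\to\R$ be a locally Lipschitz function with bounded gradient, such that $F(\xi)Q\subset Q$ whenever $F$ is smooth and $F,F'$ are bounded. For the mixed Laplacian on $O=\Omega\setminus\Gamma$ one may take $\xi=x_1$, whatever $\Omega$ and $\Gamma$ are.

Fix $\nu>0$. The \emph{slice} $H_t$ at $t\in\R$ is the operator associated with
\begin{equation}\label{slice}
h_t[\phi]=h[\phi]+\int_O\Big(\nu^2(\xi-t)^2-\frac\nu2\big(1+|\nabla\xi|^2\big)\Big)|\phi|^2\dd x
\end{equation}
on $Q_1=\{\phi\in Q:\xi\phi\in L^2(O)\}$. For $\xi=x_1$ this is
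\[
H_t=H+\nu^2(x_1-t)^2-\nu .
\]
For $\tau>0$ we also put
\begin{equation}\label{U}
U(t)=\sup\Big\{-\sum_k\big(h_{t_k}[\phi_k]+\tau\nu^2(t_k-t)^2\|\phi_k\|^2\big)\Big\}.
\end{equation}
The supremum runs over all finite families $t_k\in\R$, $\phi_k\in Q_1$ with $\|\sum_k|\phi_k\rangle\langle\phi_k|\,\|_{p'}\le1$. If all $t_k$ were required to equal $t$, the result would be $\|(H_t)_-\|_p$. Both functions of $t$ are lower semicontinuous. To bound $U$ one uses H\"older's inequality: for an operator $V\ge0$,
\begin{equation}\label{cert}
h_{t'}+\tau\nu^2(t'-t)^2+V\ge0\ \text{ for all }t'\quad\Longrightarrow\quad U(t)\le\|V\|_p .
\end{equation}

\begin{Theorem}\label{main}
For all $\sigma\ge1/2$ and $\nu,\tau>0$,
\begin{align}
\tr H_-^\sigma&\le\sqrt{1+\tau}\;L_\sigma\int_\R U(t)^{\sigma+1/2}\dd t,\label{sharp}\\
\tr H_-^\sigma&\le4L^{\rm cl}_\sigma\int_\R\tr(H_t)_-^{\sigma+1/2}\dd t.\label{plain}
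\end{align}
In particular, the negative spectrum of $H$ is discrete if either integral is finite.
\end{Theorem}

Our second result measures the accuracy of these bounds. A \emph{guide with two leads} consists of a bounded core and two straight half-tubes attached to it along their bases. The leads have arbitrary directions, Dirichlet walls and the same bounded connected cross-section $\omega_0$. Let $\lambda<\lambda+\gamma$ be the two lowest Dirichlet eigenvalues of $\omega_0$, and $\chi$ its normalized ground state. We take $\xi=0$ on the core and $\xi=\pm(\text{distance from the base})$ on the two leads.

For $\phi\in Q$ let $f(\xi)\chi$ be its component along $\chi$ in the leads. Put
\begin{gather*}
\phi^\perp=\phi-f\chi,\qquad q[\phi]=h[\phi]-\int_{\R\setminus\{0\}}|f'|^2,\\
f_\pm=f(\pm0),\qquad|f_\partial|^2=|f_+|^2+|f_-|^2,
\end{gather*}
where $\phi^\perp=\phi$ on the core. Let $n$ be the dimension of the spectral subspace below $\gamma$ of the form $h$ restricted to the core, with Neumann conditions on the two bases. Finally, define $\kappa\ge0$ by $-\kappa^2=\inf\operatorname{spec}H$.

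\begin{Theorem}\label{conv}
{\rm(i)} For a guide with two leads and every $\nu>0$ with $\kappa^2\le\nu\le\gamma/2$,
\[
\int_\R\tr(H_t)_-^{\sigma+1/2}\dd t\le C\,(n+2)\,\nu^\sigma,
\]
where $C$ depends only on $\sigma$ and $\lambda/\gamma$.

{\rm(ii)} Consider a sequence of such guides with fixed $\omega_0$ and with $\kappa>0$. Suppose that for a fixed $c>0$, a sequence $\delta\to0$ and all $\phi\in Q$,
\begin{equation}\label{weak}
q[\phi]\ge c|f_+-f_-|^2-\delta|f_\partial|^2,\qquad c\|\phi^\perp\|^2\le q[\phi]+|f_\partial|^2 .
\end{equation}
Then, for $\sigma=1/2$, the infimum over $\nu,\tau$ of the right side of \eqref{sharp} equals $\kappa(1+o(1))$.
\end{Theorem}

A straight tube satisfies \eqref{weak} with $\delta=0$, so this is a weak-coupling condition. The theorems are proved in Sections \ref{P1} and \ref{P2}. Below we use the notation
\[
\theta=\frac1{1+\tau},\qquad g_t(s)=\Big(\frac\nu\pi\Big)^{1/4}e^{-\nu(s-t)^2/2},\qquad a_t=\frac{\mathrm d}{\mathrm ds}+\nu(s-t).
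\]
The oscillator $a_t^*a_t$ has the zero mode $g_t$, with projection $\Pi_t$, and its next eigenvalue is $2\nu$.

\section{Examples}

\subsection{Neumann surfaces parallel to the axis}

\begin{Lemma}\label{comp}
Let $\mathcal G$ be a separable Hilbert space, $J:L^2(O)\to L^2(\R;\mathcal G)$ a contraction, and $V(s)$ a measurable operator function with $0\le V\le v$, $v>0$. Suppose that $h_t[\phi]\ge\|a_tJ\phi\|^2-\langle J\phi,VJ\phi\rangle$ for all $t$ and $\phi\in Q_1$. If $\beta:=v/(2\nu(1-\theta))<1$, then
\[
\int_\R U(t)^p\dd t\le(1-\beta)^{-p}\int_\R\tr V(s)^p\dd s .
\]
\end{Lemma}

\begin{proof}
We have $a_{t+y/\nu}=a_t-y$ and
\begin{equation}\label{CS}
\|(a_t-y)F\|^2+\tau y^2\|F\|^2\ge(1-\theta)\|a_tF\|^2\ge2\nu(1-\theta)\|(1-\Pi_t)F\|^2 .
\end{equation}
Moreover $V\le(1-\beta)^{-1}\Pi_tV\Pi_t+\beta^{-1}v(1-\Pi_t)$. Hence \eqref{cert} applies to the operator $(1-\beta)^{-1}J^*\Pi_tV\Pi_tJ$ and gives
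\[
U(t)\le(1-\beta)^{-1}\Big\|\int g_t(s)^2V(s)\dd s\Big\|_p .
\]
Jensen's inequality finishes the proof.
\end{proof}

In the setting of \eqref{ELW} take $\xi=x_1$, and let $J$ be the extension by zero to an enclosing cylinder. By \cite[Sec.~6]{ELW}, $h[\phi]\ge\|\partial_1J\phi\|^2-\langle J\phi,W_-J\phi\rangle$. The lemma therefore applies with $V=W_-$ and $v=\lambda$. Letting $\nu\to\infty$ and then $\tau\to0$, we obtain:

\begin{Corollary}\label{cor1}
Under the assumptions of \eqref{ELW}, the infimum over $\nu,\tau$ of the right side of \eqref{sharp} is at most $L_\sigma I_\sigma$.
\end{Corollary}

\subsection{Strip with Neumann windows}

Let $O=\R\times(0,1)$ and $\lambda=\pi^2$, with Neumann conditions on the windows $I_k\times\{1\}$. Assume that the intervals $I_k$ have lengths $\alpha_k\le1$ and that the concentric doubled intervals $2I_k$ are disjoint.

Write $\phi=f(x_1)\chi(x_2)+w$ on the whole strip, where $\chi=\sqrt2\sin\pi x_2$ and $w(x_1,\cdot)\perp\chi$. The transverse Dirichlet-Neumann problem has the lowest eigenvalues $\pi^2/4$ and $9\pi^2/4$, and its ground state has overlap $8/(3\pi)>\sqrt{5/8}$ with $\chi$. Thus $\|\partial_2w\|^2\ge\frac32\pi^2\|w\|^2$. An integration by parts in the mixed term now yields
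\[
h[\phi]\ge\|f'\|^2+\tfrac16\|\nabla w\|^2+\tfrac{\pi^2}4\|w\|^2-2\sqrt2\,\pi\sum_k\int_{I_k}|f|\,|w(\cdot,1)| .
\]
On the upper side of the rectangle $R_k=2I_k\times(1-\alpha_k,1)$ the function $w$ vanishes outside $I_k$. By the trace and Poincar\'e inequalities and by scaling, $\int_{I_k}|w(\cdot,1)|^2\le C\alpha_k\int_{R_k}|\nabla w|^2$. Hence, with an absolute constant $C_1$,
\begin{equation}\label{win}
h[\phi]\ge\|f'\|^2-\int V|f|^2+\tfrac{\pi^2}4\|w\|^2,\qquad V=C_1\sum_k\alpha_k1_{I_k}.
\end{equation}
Lemma \ref{comp} with $\xi=x_1$, $J\phi=f$, $\nu=\pi^2/4$ and $\tau=1$ gives:

\begin{Corollary}\label{cor2}
If $\sup_k\alpha_k\le\pi^2/(8C_1)$, then \eqref{sharp} yields
\[
\tr H_-^{1/2}\le\sqrt2\,C_1\sum_k\alpha_k^2 .
\]
\end{Corollary}

For comparison, \eqref{ELW} gives $\frac{3\pi^2}8\sum_k\alpha_k$.

\subsection{Neumann surfaces transverse to the axis}

For general $\Gamma$ the bound \eqref{ELW} fails, whatever the constant. Let $\Gamma$ be the boundary of a small square of side $\alpha$ inside the unit strip, with sides parallel to the axes. The indicator function of the square is an eigenfunction of $H$ with eigenvalue $-\pi^2$. But each cross-section meeting the square has at most three eigenvalues below $\pi^2$, so $I_\sigma\le3\pi^{2\sigma+1}\alpha$, which tends to zero with $\alpha$. Theorems \ref{main} and \ref{conv}(i) apply to this guide, as they do to oblique cuts and corners.

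\section{Discussion of the results}

\subsection{The constant}

The constant $L_\sigma$ in \eqref{sharp} cannot be lowered. Take $0\le v\in C_0^\infty(\R)$ and the Dirichlet strip $0<x_2<1+\varepsilon^2v(\varepsilon x_1)$. Then $\varepsilon^{-2\sigma}I_\sigma\to\int(2\pi^2v)^p$ as $\varepsilon\to0$. Trial functions equal to $u(\varepsilon x_1)$ times the normalized ground state of the cross-section give
\[
\liminf_{\varepsilon\to0}\varepsilon^{-2\sigma}\tr H_-^\sigma\ge\tr\Big(-\frac{\mathrm d^2}{\mathrm dt^2}-2\pi^2v\Big)_-^\sigma .
\]
By Corollary \ref{cor1}, a smaller constant valid for all $\nu,\tau$ would contradict the optimality of \eqref{LT} for $N=1$.

\subsection{Weak coupling}

Consider one window $I\subset(-1,1)$ of small length $\alpha$, with the core $(-1,1)\times(0,1)$. From \eqref{win} and $\sup_{[-1,1]}|f|^2\le2|f_-|^2+4\int_{-1}^1|f'|^2$ we get
\[
q[\phi]\ge\tfrac12\int_{-1}^1|f'|^2+\tfrac{\pi^2}4\|w\|^2-2C_1\alpha^2|f_\partial|^2 ,
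\]
which implies \eqref{weak}. So the optimized bound \eqref{sharp} reproduces the asymptotics $\kappa\sim\pi^3\alpha^2/8$ of \cite{Po,HW}, including the coefficient.

Condition \eqref{weak} also holds for gentle bends and bulges. Suppose that the core is the image of a fixed straight Dirichlet piece under maps which are isometric on the bases and whose metric tensors tend uniformly to the identity. After pulling back, the core form is bounded below by $1-o(1)$ times that of the straight piece, minus $o(1)\|\phi^\perp\|^2$. This gives \eqref{weak}.

\subsection{General considerations}

By Theorem \ref{conv}(i), if $\kappa^2\le\gamma/2$, the right side of \eqref{plain}, optimized in $\nu$, exceeds $\tr H_-^\sigma$ by at most a constant times the factor $n+2$. In particular, for $n<\infty$ it vanishes exactly when there are no bound states. Repulsive parts of the perturbation are thus fully taken into account. For Schr\"odinger operators, two-sided bounds of a different kind, based on the landscape function, were obtained in \cite{BFS}.

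We have not determined the best constant in the simpler inequality \eqref{plain}. Since $U(t)\ge\|(H_t)_-\|_p$, the example above shows that it lies between $L_\sigma$ and $4L^{\rm cl}_\sigma$. For $\sigma=1/2$ this is the interval $[1/2,1]$. We expect the value $1/2$ there, but have no proof.

\section{Proof of Theorem \ref{main}}\label{P1}

\subsection{A substitute for the longitudinal derivative}

The decomposition of $\rho$ in the next proof is the one that identifies the quantum Fisher information as the convex roof of the variance \cite{TP,Yu}.

\begin{Lemma}\label{minimax}
Let $A,B$ be Hermitian $N\times N$ matrices. Let $M$ be the supremum of
\[
-\sum_k\big\langle v_k,\big(A-2y_kB+(1+\tau)y_k^2\big)v_k\big\rangle
\]
over finite families $y_k\in\R$, $v_k\in\C^N$ with $\|\sum_kv_kv_k^*\|_{p'}\le1$. Then
\[
\inf_{Z+Z^*=2B}\|(\theta Z^*Z-A)_+\|_p\le M .
\]
\end{Lemma}

\begin{proof}
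The norm is the maximum of $\tr\rho(\theta Z^*Z-A)$ over the compact convex set of $\rho\ge0$ with $\|\rho\|_{p'}\le1$. This expression is convex in $Z$ and linear in $\rho$. By the minimax theorem \cite{Si} it suffices to show that $m(\rho):=\inf_Z\tr\rho(\theta Z^*Z-A)\le M$. As $m$ is finite and concave, we may assume $\rho>0$.

The equation $S\rho+\rho S=\rho B-B\rho$ has a skew-Hermitian solution $S$. The matrix $Z=B+S$ satisfies $Z\rho=\rho Z^*$, so $\rho^{-1/2}Z\rho^{1/2}$ is Hermitian. Let $e_k$ be an orthonormal basis of its eigenvectors, with eigenvalues $x_k$, and put $v_k=\rho^{1/2}e_k$. Then
\[
\sum_kv_kv_k^*=\rho,\qquad Zv_k=x_kv_k,\qquad\langle v_k,Bv_k\rangle=x_k|v_k|^2 .
\]
With $y_k=\theta x_k$, the sum in the statement equals $\sum_k(\theta|Zv_k|^2-\langle v_k,Av_k\rangle)=\tr\rho(\theta Z^*Z-A)$.
\end{proof}

We now prove \eqref{sharp}, assuming that its right side is finite. Write $g_t$ for $g_t(\xi)$. For $\Psi\in Q$ we have $g_t\Psi\in Q_1$, and
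\[
\int g_t^2\dd t=1,\qquad\int\nu^2(\xi-t)^2g_t^2\dd t=\frac\nu2,\qquad\int|\nabla g_t|^2\dd t=\frac\nu2|\nabla\xi|^2 .
\]
Expanding $|\nabla(g_t\Psi)|^2$ and using $\int g_t\nabla g_t\dd t=0$, we obtain a continuous version of the IMS localization formula,
\begin{equation}\label{IMS}
h[\Psi]=\int_\R h_t[g_t\Psi]\dd t .
\end{equation}

Fix orthonormal $\Psi_1,\dots,\Psi_N\in Q$ and put $\Psi_c=\sum_jc_j\Psi_j$ for $c\in\C^N$. Let $G(t)$ be the positive definite matrix with $|G(t)c|=\|g_t\Psi_c\|$. It is continuously differentiable in $t$, and $T_t:G(t)c\mapsto g_t\Psi_c$ is an isometry of $\C^N$ into $L^2(O)$. Define continuous Hermitian matrix functions $A(t)$, $B(t)$ by
\[
\langle v,Av\rangle=h_t[T_tv],\qquad\langle v,Bv\rangle=\langle T_tv,\nu(\xi-t)T_tv\rangle .
\]
Then
\[
h_{t+y/\nu}[T_tv]+\tau y^2|v|^2=\langle v,(A-2yB+(1+\tau)y^2)v\rangle .
\]
Hence the infimum $U_0(t)$ in Lemma \ref{minimax} is at most $U(t)$. As an infimum of continuous functions, $U_0$ is measurable and locally bounded.

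Fix $\varepsilon>0$ and a dense sequence of skew-Hermitian matrices $S_j$. Put $Z(t)=B(t)+S_j$, with the first $j$ for which $V(t):=(\theta Z^*Z-A)_+$ obeys
\[
\|V(t)\|_p<U_0(t)+\varepsilon e^{-|t|}.
\]
The function $Z$ is measurable. It is locally bounded because $\theta\|Z\|^2\le\|V\|+\|A\|$.

Since $\partial_tg_t=\nu(\xi-t)g_t$, differentiation of $|Gc|^2$ shows that $Z_0=G'G^{-1}$ also satisfies $Z_0+Z_0^*=2B$. Thus $Z-Z_0$ is skew-Hermitian, and the solution of $R'=R(Z-Z_0)$, $R(0)=1$, is unitary. Set $u_c(t)=R(t)G(t)c$. Then $u_c'=RZGc$, and $A\ge\theta Z^*Z-V$ gives
\[
h_t[g_t\Psi_c]\ge\theta|u_c'|^2-\langle u_c,RVR^*u_c\rangle .
\]
The function $|u_c|^2=\|g_t\Psi_c\|^2$ is bounded and has integral $|c|^2$. Integrating and using \eqref{IMS}, we find that $u_c\in H^1(\R;\C^N)$ and
\[
h[\Psi_c]\ge\int_\R\big(\theta|u_c'|^2-\langle u_c,RVR^*u_c\rangle\big)\dd t .
\]
The map $\Psi_c\mapsto u_c$ is a linear isometry. By the min-max principle and \eqref{LT}, the eigenvalues $\mu_j$ of $h$ on the span of the $\Psi_j$ satisfy
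\[
\sum_j(\mu_j)_-^\sigma\le\theta^{-1/2}L_\sigma\int_\R\big(U(t)+\varepsilon e^{-|t|}\big)^p\dd t .
\]
Letting $\varepsilon\to0$ and taking the supremum over the $\Psi_j$ proves \eqref{sharp}.

\subsection{A trace inequality for quadratic pencils}

The next lemma is an analogue of the reverse Lieb-Thirring inequality \cite{Sch}, and its proof is modelled on the trace formulae of \cite{ZF}. Logarithmic determinants of positive pencils of the same form are used, for a different inequality, in \cite[Sec.~3]{OA}.

\begin{Lemma}\label{pencil}
Let $B,D$ be Hermitian $m\times m$ matrices and $Y(y)=(y-B)^2+D$. Then
\[
\int_\R\tr Y(y)_-^{1/2}\dd y\ge-\frac\pi2\tr D .
\]
\end{Lemma}

\begin{proof}
Let $\mu_j(y)$ be the eigenvalues of $Y(y)$ and $k_j=(\mu_j)_-^{1/2}$. The $k_j$ are bounded and compactly supported. For $\operatorname{Re}z>0$ put
\begin{align*}
\Phi_1(z)&=\lim_{S\to\infty}\int_{-S}^S\big(\log|\det(Y(y)+z^2)|-2m\log|y|\big)\dd y,\\
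\Phi_2(z)&=\int_\R\sum_j\log\Big|\frac{z+k_j(y)}{z-k_j(y)}\Big|\dd y .
\end{align*}
The determinant is a monic polynomial of degree $2m$ in $y$, and each of its roots $r$ contributes $\pi|\operatorname{Im}r|$ to $\Phi_1$. Hence $\Phi_1\ge0$. Clearly $\Phi_2\ge0$ as well.

In $\Phi=\Phi_1+\Phi_2$ an eigenvalue $\mu_j\ge0$ contributes $\log|\mu_j+z^2|$ to the integrand, and an eigenvalue $\mu_j<0$ contributes $2\log|z+k_j|$. Both functions are harmonic for $\operatorname{Re}z>0$. For large $|y|$ the integrand is $-2y^{-1}\tr B+O(y^{-2})$, locally uniformly in $z$. So $\Phi$ is a non-negative harmonic function in the half-plane. By its Poisson representation, $\Phi(x)/x$ is non-increasing for real $x>0$.

Let $x^2>\|D\|$ and $P=(y-B)^2+x^2$. We have
\[
\log\det(P-\|D\|)\le\log\det(P+D)\le\log\det P+\tr DP^{-1},
\]
the second inequality by concavity. Since $\int P^{-1}\dd y=\pi/x$, it follows that
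\[
2\pi m\sqrt{x^2-\|D\|}\le\Phi_1(x)\le2\pi mx+\frac\pi x\tr D .
\]
Furthermore $\Phi_2(x)=\frac2x\int\sum_jk_j\dd y+O(x^{-3})$. Thus $\Phi(x)/x\to2\pi m$, and monotonicity gives
\[
0\le x\big(\Phi(x)-2\pi mx\big)\le\pi\tr D+2\int_\R\tr Y(y)_-^{1/2}\dd y+O(x^{-2}).
\]
It remains to let $x\to\infty$.
\end{proof}

\begin{Lemma}\label{Uplain}
For $\sigma=1/2$ we have $\int U(t)\dd t\le\sqrt{1+1/\tau}\,\int\tr(H_t)_-\dd t$.
\end{Lemma}

\begin{proof}
Take an admissible family $\phi_k$, $t_k=t+y_k/\nu$, $k=1,\dots,m$, in \eqref{U}. Define $T:\C^m\to L^2(O)$ by $Te_k=\phi_k$, so that $\|T\|\le1$, and let $X=\operatorname{diag}(y_k)$. Define Hermitian matrices $Y(y)$ by
\begin{multline*}
\langle c,Y(y)c\rangle=h_{t+y/\nu}[Tc]+\tau y^2\|Tc\|^2\\
+(1+\tau)\big\langle(y-X)c,(1-T^*T)(y-X)c\big\rangle .
\end{multline*}
This is a quadratic polynomial in $y$ with leading coefficient $(1+\tau)|c|^2$. Hence $Y(y)=(1+\tau)(y-B)^2+D$ with Hermitian $B,D$. The last term vanishes for $c=e_k$, $y=y_k$. The expression under the supremum in \eqref{U} therefore equals
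\[
-\sum_k\langle e_k,Y(y_k)e_k\rangle\le-\tr D\le\frac2\pi\sqrt{1+\tau}\int_\R\tr Y(y)_-^{1/2}\dd y,
\]
where we used Lemma \ref{pencil} after rescaling $y$.

The last term in the definition of $Y$ is non-negative and $T$ is a contraction. By the min-max principle, the negative eigenvalues of $Y(y)$ are bounded below by the corresponding ones of $H_{t+y/\nu}+\tau y^2$. Consequently
\[
U(t)\le\frac2\pi\sqrt{1+\tau}\int_\R\tr\big(H_{t+y/\nu}+\tau y^2\big)_-^{1/2}\dd y .
\]
Now integrate over $t$ and use $\int(\mu+\tau y^2)_-^{1/2}\dd y=\pi\mu_-/(2\sqrt\tau)$.
\end{proof}

This proof uses only that $h_{t+y/\nu}[\phi]$ is a quadratic polynomial in $y$ with leading coefficient $\|\phi\|^2$.

For $\tau=1$, Lemma \ref{Uplain} and \eqref{sharp} give $\tr H_-^{1/2}\le\int\tr(H_t)_-\dd t$, which is \eqref{plain} for $\sigma=1/2$. For $\sigma>1/2$ we argue as in \cite{AL}. Apply this inequality to $H+E$ and integrate against $E^{\sigma-3/2}\dd E$ over $E>0$. The resulting constant is the ratio of Beta functions $\mathrm B(\sigma-\frac12,2)/\mathrm B(\sigma-\frac12,\frac32)=4L^{\rm cl}_\sigma$. This completes the proof of Theorem \ref{main}.

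\section{Proof of Theorem \ref{conv}}\label{P2}

Let $\phi_0$ and $w$ be the restrictions of $\phi^\perp$ to the core and to the leads, and put
\[
o_t[f]=\int_{\R\setminus\{0\}}\big(|f'|^2+(\nu^2(s-t)^2-\nu)|f|^2\big)\dd s .
\]
This form is non-negative when $f_\pm=0$. The form $q$ is the sum of the core form of $\phi_0$ and the form of $w$ in the leads. Therefore
\begin{gather}
q[\phi]\ge\gamma\|w\|^2-\lambda\|\phi_0\|^2,\label{q1}\\
h_t[\phi]\ge o_t[f]+q[\phi]+\nu^2t^2\|\phi_0\|^2-\nu\|\phi^\perp\|^2 .\label{q2}
\end{gather}
Replacing $f$ by $f_\pm e^{-z|s|}$, $z>0$, keeps $\phi$ in $Q$ and changes neither $q[\phi]$ nor $\phi^\perp$. For $z\ge\kappa$ the inequality $H\ge-z^2$ thus gives
\begin{equation}\label{q3}
q[\phi]\ge-z^2\|\phi^\perp\|^2-z|f_\partial|^2 .
\end{equation}

We also need the bound
\begin{equation}\label{half}
o_t[f]-\sqrt\nu\,|f_\partial|^2\ge-\frac{C\nu}{1+\nu t^2}\,\|f\|^2 .
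\end{equation}
By scaling, let $\nu=1$. For bounded $t$, \eqref{half} follows from $|f_\partial|^2\le\|f'\|^2+\|f\|^2$. For large $|t|$ use an IMS partition of unity whose first member equals one for $|s|\le|t|/4$ and vanishes for $|s|\ge|t|/2$. On the first piece the potential is at least $t^2/4-1$ and dominates the boundary term. On the second piece $o_t\ge0$. The localization error is $O(t^{-2})$.

\subsection{Part (i)}

The form $h_t$ is non-negative if $f_\pm=0$ and $\phi_0$ is orthogonal to the spectral subspace defining $n$. So $H_t$ has at most $n+2$ negative eigenvalues. All of them are at least $-\kappa^2-\nu\ge-2\nu$.

Take the convex combination of \eqref{q1}, with weight $2\nu/\gamma$, and \eqref{q3} for $z=\sqrt\nu$. Inserting it into \eqref{q2}, we get
\[
h_t[\phi]\ge o_t[f]-\sqrt\nu\,|f_\partial|^2+\nu\big(\nu t^2-2-2\lambda/\gamma\big)\|\phi_0\|^2 .
\]
For $\nu t^2\ge2+2\lambda/\gamma$ we apply \eqref{half}. Altogether $H_t\ge-C'\nu/(1+\nu t^2)$ for every $t$, with $C'$ depending only on $\lambda/\gamma$. Integration of the $p$-th power of this bound proves (i).

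\subsection{Part (ii)}

The infimum is at least $\kappa$ by Theorem \ref{main}. The first condition in \eqref{weak} gives $h[\phi]\ge\|f'\|^2-\delta|f_\partial|^2\ge-\delta^2\|f\|^2$, so $\kappa\le\delta\to0$. The second condition, combined with \eqref{q3} for $z=\kappa$ and with \eqref{q2}, gives
\begin{equation}\label{q4}
q[\phi]\ge-\Big(\kappa+\frac{\kappa^2}c\Big)|f_\partial|^2,\qquad h_t[\phi]\ge o_t[f]+\Big(1-\frac\nu c\Big)q[\phi]-\frac\nu c|f_\partial|^2 .
\end{equation}

Fix $\tau>0$ and $K>0$. Fix also $\eta>0$ so small that $\eta_1=\eta(1+\eta)$ satisfies $\beta:=4\eta_1/(1-\theta)<1$. Choose $\sqrt\nu=\kappa/\eta$. In \eqref{q4} we bound the portion $(K\sqrt\nu/c)\,q[\phi]$ by the first condition in \eqref{weak}, and the rest by the first inequality in \eqref{q4}. Far enough along the sequence this yields
\[
h_t[\phi]\ge o_t[f]+\sqrt\nu\,\big(K|f_+-f_-|^2-\eta_1|f_\partial|^2\big).
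\]
Let $m^K_t[f]$ denote the right side for $\nu=1$, as a form in $L^2(\R)$. Let $U^K$ be the function \eqref{U} built from these forms, with $\nu=p=1$. The map $\phi\mapsto f$ is a contraction, so scaling gives
\begin{equation}\label{scale}
\int_\R U(t)\dd t\le\frac\kappa\eta\int_\R U^K(t)\dd t .
\end{equation}

From now on $\nu=1$. As $K\to\infty$ the forms $m_t^K$ increase to
\[
m_t^\infty[f]=\|a_tf\|^2-2\eta_1|f(0)|^2
\]
on continuous functions. Write $f=\Pi_tf+r$. Since $\|r'\|^2\le\|a_tr\|^2+\|r\|^2$ and $2\|r\|^2\le\|a_tr\|^2$, we have $|r(0)|^2\le\|r\|\,\|r'\|\le\|a_tf\|^2$. Hence
\[
2\eta_1|f(0)|^2\le v(t)\|\Pi_tf\|^2+\frac{1-\theta}2\|a_tf\|^2,\qquad v(t)=\frac{2\eta_1}{1-\beta}\,g_t(0)^2 .
\]
Fix $t$ and $\varepsilon>0$. By \eqref{CS}, the lowest eigenvalue of
\[
m^K_{t+y}+\tau y^2+(v(t)+\varepsilon)\Pi_t
\]
is at least $\min(\varepsilon,1-\theta)$ when $K=\infty$, for every $y$.

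For finite $K$ this eigenvalue is continuous in $y$. It is positive for large $|y|$, uniformly in $K$, by \eqref{half}. It increases to its value at $K=\infty$, because the form domain is compactly embedded in $L^2(\R)$. By compactness in $y$, it is positive for all $y$ once $K$ is large. Thus \eqref{cert} gives $\lim_{K\to\infty}U^K(t)\le v(t)$.

Moreover $U^K\le U^0$. The form $m^0_t$ has at most two negative eigenvalues, and they obey \eqref{half}. So $U^0$ is integrable by Lemma \ref{Uplain}, and dominated convergence gives
\[
\lim_{K\to\infty}\int_\R U^K(t)\dd t\le\frac{2\eta_1}{1-\beta}.
\]
By \eqref{scale} and $L_{1/2}=1/2$, the infimum in (ii), divided by $\kappa$, has upper limit at most $\sqrt{1+\tau}\,(1+\eta)/(1-\beta)$. Letting first $\eta\to0$ and then $\tau\to0$ completes the proof.

\end{document}
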